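\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof for the Brox equation]{A short proof of strong existence and uniqueness for the Brox equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu, L\^e and Mytnik proved that the equation $dX(t)=-\frac12\dot W(X(t))dt+d\cB(t)$, where the potential $W$ and the noise $\cB$ are independent Brownian motions, has a unique strong solution. We derive their theorem from two short lemmas. Tanaka's formula for a step function produces the Riemann sums of the singular drift, so the It\^o-McKean process solves the equation. An Euler scheme then recovers this process from $W$ and $\cB$, which gives strong existence and uniqueness together. No estimate on local time is needed. The It\^o formula for the solution is a by-product.
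\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Sinai's random walk in a random environment \cite{Sinai} has a continuous counterpart, first studied by Schumacher \cite{Sch} and Brox \cite{Bro}. The environment is a two-sided Brownian motion $(W(x),x\in\RR)$, the noise is an independent Brownian motion $(\cB(t),t\ge0)$, and the particle formally obeys
\begin{equation}\label{equation}
X(t)=\cB(t)-\frac12\int_0^t\dot W(X(s))\,ds\,.
\end{equation}
Because $\dot W$ is not a function, the process is usually built without the equation. Take a Brownian motion $B$ independent of $W$ and set
\begin{equation}\label{ST}
S(x)=\int_0^xe^{W(z)}dz\,,\qquad \sigma=e^{W\circ S^{-1}}\,,\qquad T(\xi)=\int_0^\xi\sigma(B(s))^{-2}ds\,.
\end{equation}
A Brownian motion spends infinite time in $[-1,1]$. Applying this to the two halves of $W$ and to $B$, we see that almost surely $S$ and $T$ are increasing $C^1$ diffeomorphisms of $\RR$ and of $\RR_+$, respectively. The \emph{It\^o-McKean representation} of the Brox diffusion is
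\begin{equation}\label{rep}
X=S^{-1}\circ M\,,\qquad\text{where}\quad M=B\circ T^{-1}\,.
\end{equation}

For a frozen potential, \eqref{equation} is an equation with distributional drift. Bass and Chen \cite{BC} proved strong existence and uniqueness for potentials that are H\"older continuous of order greater than $1/2$, a condition that Brownian paths fail. Rougher potentials are treated, mainly through martingale problems, in \cite{FRW,RT,DD}; see \cite{GGT} for this approach to the Brox diffusion.

Hu, L\^e and Mytnik \cite{HLM} interpreted the drift in \eqref{equation} as a Stratonovich integral of local time against $W$, and proved that there is a unique strong solution. Theirs is the only proof we know of, and it is the one cited in recent work such as \cite{CW,WYZ}. It replaces $W$ by a polygonal approximation everywhere in \eqref{ST}--\eqref{rep} and passes to the limit. This requires new bounds on products of local time increments, a sixth moment expansion and the Garsia-Rodemich-Rumsey inequality. The argument is completed by an It\^o formula for $X$ and by the Yamada-Watanabe theorems.

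This paper proves the same theorem in two steps. First, we replace $1/\sigma$ by a step function and leave $S$, $T$ and $B$ untouched. The local time term in Tanaka's formula is then exactly a Riemann sum for the stochastic integral that defines the drift. Its convergence is part of the construction of that integral, so there is nothing to estimate (Lemma \ref{lem.tanaka}). Second, we show that $M$ is the limit of an Euler scheme that involves only $W$ and the noise (Lemma \ref{lem.euler}). Every solution is therefore the same adapted function of $(W,\cB)$. This step needs neither the It\^o formula for $X$ nor any existence or uniqueness theorem for stochastic equations, and measurability in $W$ is automatic.

Several ideas are borrowed. From \cite{HLM} we take the definition of the drift, the use of the equation $dM=\sigma(M)d\cB$, and the observation that L\'evy's modulus of continuity satisfies the integral condition of Yamada and Watanabe \cite{YW}. We use none of the results of \cite{HLM}. Lemma \ref{lem.tanaka} is a relative of the Bouleau-Yor formula \cite{BY}, which also starts from step functions. There the integrator is the local time, whereas here it is the environment. The test functions in Lemma \ref{lem.euler} are a variant of those in \cite{YW}. Euler schemes were used to construct strong solutions in \cite{Ya,KN,GK}, and deducing uniqueness from a representation of the solution in terms of the noise is in the spirit of \cite{Ch}.

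\medskip
\textbf{Notations:}
For a Brownian motion $B$ independent of $W$, we write $\cF^{B,W}$ for the usual augmentation of the filtration generated at time $t$ by $(B(s),s\le t)$ and the whole of $W$. The jointly continuous local time of $B$ is $L_B(\xi,y)$. For a function $h$ on $\RR$ we put $h^\pm(x)=h(\pm x)$, $x\ge0$. The abbreviation ucp means uniformly on compact time intervals, in probability.

\section{Main results}\label{sec.main}

We begin with the meaning given to the drift in \cite{HLM}. Let $X$ be as in \eqref{rep} and write
\[
\ell_\xi(x)=L_B(\xi,S(x))\,.
\]
This is a continuous function of $x$ with compact support. The occupation formula for $B$ and a change of variables give, for all locally bounded Borel functions $\varphi$,
\begin{equation}\label{occ}
\int_0^t\varphi(X(s))\,ds=\int_\RR\varphi(x)e^{-W(x)}\ell_\xi(x)\,dx\,\Big|_{\xi=T^{-1}(t)}\,.
\end{equation}
To allow $\varphi=\dot W$, one integrates stochastically in $x$, outwards from the origin, with $\xi$ fixed.

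Let $(\cH^\pm_x)_{x\ge0}$ be the usual augmentation of the filtration generated by $W^\pm$ and the whole of $B$. In this filtration $W^\pm$ is a Brownian motion and $\ell_\xi^\pm$ is adapted. Call a continuous process $(h(x),x\in\RR)$ an \emph{integrator} if it is measurable with respect to $W$ and either $h^\pm$ is an $\cH^\pm$-semimartingale for both signs, or $h$ has locally bounded variation. We then set
\begin{equation}\label{twosided}
\int_\RR\ell_\xi\,dh=\int_0^\infty\ell_\xi^+\,dh^+-\int_0^\infty\ell_\xi^-\,dh^-\,,
\end{equation}
with It\^o integrals in the first case and Stieltjes integrals in the second.

If $g(x,u)$ and $\partial_ug(x,u)$ are continuous on $\RR^2$, define an integrator $I_g$ by
\begin{equation}\label{Ig}
I_g(\pm x)=\int_0^xg(\pm y,W^\pm(y))\,dW^\pm(y)+\frac12\int_0^x\partial_ug(\pm y,W^\pm(y))\,dy\,,\quad x\ge0\,.
\end{equation}
The Stratonovich integral of local time is
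\[
\int_\RR g(x,W(x))\ell_\xi(x)\,W(d^ox):=\int_\RR\ell_\xi\,dI_g\,.
\]
Lemma \ref{lem.tanaka} will show that \eqref{twosided} has a version continuous in $\xi$. We always use this version, so $\xi$ may be replaced by a random time.

\begin{definition}\label{def.drift}
For $X$ as in \eqref{rep} and $g$ as above,
\[
\int_0^tg(X(s),W(X(s)))\dot W(X(s))\,ds
:=\int_\RR g(x,W(x))e^{-W(x)}\ell_\xi(x)\,W(d^ox)\Big|_{\xi=T^{-1}(t)}\,.
\]
\end{definition}

The drift in \eqref{equation} is the case $g\equiv1$. It\^o's formula on each half-line gives $I_{e^{-u}}=1-e^{-W}$, so that
\begin{equation}\label{drift}
\int_0^t\dot W(X(s))\,ds=-\int_\RR\ell_\xi\,d(e^{-W})\Big|_{\xi=T^{-1}(t)}\,.
\end{equation}
The next statement identifies this with the limit of regularized drifts. It is not used in the proofs of the other results.

\begin{proposition}\label{prop.strat}
Let $W_\pi$ be the linear interpolation of $W$ along a deterministic, locally finite partition $\pi$ of $\RR$ having $0$ as a node. As the mesh $|\pi|$ tends to $0$,
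\begin{align*}
\int_\RR e^{-W(x)}\ell_\xi(x)\dot W_\pi(x)\,dx&\longrightarrow\int_\RR e^{-W(x)}\ell_\xi(x)\,W(d^ox)&&\text{ucp in }\xi\,,\\
\int_0^t\dot W_\pi(X(s))\,ds&\longrightarrow\int_0^t\dot W(X(s))\,ds&&\text{ucp in }t\,.
\end{align*}
\end{proposition}

\begin{remark}
In the arXiv version of \cite{HLM}, the displays defining $W(d^ox)$ have two misprinted signs: that of the correction term on $\RR_+$ and that of the It\^o integral on $\RR_-$. The integral meant and used there is the polygonal limit, as stated in \cite[Proposition 2.1]{HLM}. Proposition \ref{prop.strat} shows that \eqref{drift} is this same drift.
\end{remark}

\begin{definition}\label{def.sol}
Let $\cB$ be a Brownian motion independent of $W$. A continuous process $X$ is a \emph{solution} to \eqref{equation} if
\begin{enumerate}[\rm(i)]
\item $X$ has the form \eqref{rep} for some Brownian motion $B$ independent of $W$;
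\item for each $t\ge0$, \eqref{equation} holds almost surely, with the drift of Definition \ref{def.drift}.
\end{enumerate}
A solution is \emph{weak} if it is adapted to a filtration in which $\cB$ is a Brownian motion, and \emph{strong} if it is adapted to $\cF^{\cB,W}$.
\end{definition}

These are the notions of \cite[Definitions 2.5 and 2.6]{HLM}, and the main theorem is \cite[Theorem 2.7]{HLM}.

\begin{theorem}[Existence and uniqueness of strong solution]\label{thm.main}
Let $W$ be a two-sided Brownian motion and $\cB$ an independent Brownian motion, on any probability space. Then \eqref{equation} has a strong solution, and every solution is indistinguishable from it.
\end{theorem}

Uniqueness is asserted without any adaptedness assumption. In particular, the theorem remains true when $\cF^{\cB,W}$ is replaced by a larger filtration. The first step of the proof identifies the noise that drives \eqref{rep}.

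\begin{proposition}[Existence of a weak solution]\label{prop.weak}
Let $B$ be a Brownian motion independent of $W$, let $X$ and $M$ be given by \eqref{rep}, and put
\begin{equation}\label{beta}
\beta=N\circ T^{-1}\,,\qquad N(\xi)=\int_0^\xi\sigma(B(s))^{-1}dB(s)\,.
\end{equation}
Then $\beta$ is a Brownian motion for the filtration $\cG_t=\cF^{B,W}_{T^{-1}(t)}$, and it is independent of $W$. Almost surely, for all $t\ge0$,
\begin{equation}\label{weak}
X(t)=\beta(t)-\frac12\int_0^t\dot W(X(s))\,ds\qquad\text{and}\qquad M(t)=\int_0^t\sigma(M(s))\,d\beta(s)\,.
\end{equation}
\end{proposition}

The same argument gives the It\^o formula of \cite[Theorem 2.9]{HLM} in the following form, which has no growth or H\"older conditions.

\begin{theorem}[It\^o formula]\label{thm.ito}
Let $X$ and $\beta$ be as in Proposition \ref{prop.weak}. Suppose that $f$, $\partial_xf$, $\partial_uf$ and $\partial_{uu}f$ are continuous on $\RR^2$, and let $F(x)=\int_0^xf(y,W(y))dy$. Almost surely, for all $t\ge0$,
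\begin{multline*}
F(X(t))=\int_0^tf(X(s),W(X(s)))\,d\beta(s)+\frac12\int_0^t\partial_xf(X(s),W(X(s)))\,ds\\
+\frac12\int_0^t(\partial_uf-f)(X(s),W(X(s)))\dot W(X(s))\,ds\,.
\end{multline*}
\end{theorem}

Proposition \ref{prop.weak} is proved in Section \ref{sec.prelim}, Theorem \ref{thm.ito} in Section \ref{sec.ito}, Theorem \ref{thm.main} in Section \ref{sec.strong} and Proposition \ref{prop.strat} in Section \ref{sec.strat}. Sections \ref{sec.prelim} and \ref{sec.strong} contain the entire proof of the main theorem.

\section{Preliminaries and proof of Proposition \ref{prop.weak}}\label{sec.prelim}

Besides It\^o's formula and the occupation formula, we use four textbook facts.

\begin{enumerate}[\rm(a)]
\item \emph{Tanaka's formula} \cite[Theorem VI.1.5]{RY}. For a locally bounded Borel function $q$, write
\[
J_\xi(q)=\int_0^{B(\xi)}q(y)\,dy-\int_0^\xi q(B(s))\,dB(s)\,.
\]
If $q$ is a step function with finitely many jumps in each bounded interval, then
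\[
2J_\xi(q)=\sum_y\big(q(y+)-q(y-)\big)L_B(\xi,y)\,.
\]
By conditioning on $W$, this also holds when $q$ depends measurably on $W$. The stochastic integral is then taken in $\cF^{B,W}$.

\item \emph{Convergence of It\^o integrals} \cite[Proposition IV.2.13]{RY}, \cite[Proposition 3.2.26]{KS}. On a bounded interval, the left-point Riemann sums of a continuous adapted process against a continuous semimartingale converge in probability to the It\^o integral. If $H_n$ are progressive and $\int_0^\xi H_n^2ds\to0$ in probability for every $\xi$, then $\int_0^\cdot H_ndB\to0$ ucp.

\item \emph{Time change} \cite[Proposition V.1.5 and Theorem V.1.6]{RY}. Let $N$ be a continuous local martingale starting at $0$ whose bracket $T$ increases strictly to infinity. Then $N\circ T^{-1}$ is a Brownian motion in the time-changed filtration. For continuous adapted $H$,
\[
\int_0^{T^{-1}(t)}H\,dN=\int_0^tH\circ T^{-1}\,d(N\circ T^{-1})\,.
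\]

\item \emph{L\'evy's modulus of continuity} \cite[Theorem I.2.7]{RY}. Let $\rho(r)=r\log(e+1/r)$ and $\rho(0)=0$. Almost surely, for each compact interval there is a finite $C$ such that $|W(x)-W(y)|^2\le C\rho(|x-y|)$ on that interval.
\end{enumerate}

The occupation formula gives $\int_0^\xi q(B(s))^2ds=\int_\RR q(y)^2L_B(\xi,y)dy$, and $L_B(\xi,\cdot)$ is bounded with compact support. Hence, by (b), for $q_n$ and $q$ depending measurably on $W$,
\begin{equation}\label{Jcont}
q_n\to q\ \text{ in }L^2_{\rm loc}(\RR)\text{ in probability}\quad\Longrightarrow\quad J(q_n)\to J(q)\ \text{ ucp}\,.
\end{equation}

\begin{lemma}\label{lem.tanaka}
For every integrator $h$ and every $\xi\ge0$, almost surely,
\begin{equation}\label{key}
\int_\RR\ell_\xi\,dh=2J_\xi(h\circ S^{-1})\,.
\end{equation}
In particular, the left side has a version continuous in $\xi$, for which \eqref{key} holds for all $\xi$ simultaneously.
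\end{lemma}

\begin{proof}
For $k\ge0$ let $x_k=k/n$ and $\Delta_k^\pm=h^\pm(x_{k+1})-h^\pm(x_k)$. Define a step function $h_n$ by rounding the argument of $h$ away from the origin:
\[
h_n(0)=h(0)\,,\qquad h_n(\pm x)=h(\pm x_{k+1})\quad\text{for }x_k<x\le x_{k+1}\,.
\]
Its jump at $\pm x_k$ is $\pm\Delta_k^\pm$ for $k\ge1$, and its jump at $0$ is $\Delta_0^+-\Delta_0^-$. The step function $h_n\circ S^{-1}$ has the same jumps at the points $S(\pm x_k)$. So (a) gives
\[
\sum_{k\ge0}\ell_\xi^+(x_k)\Delta_k^+-\sum_{k\ge0}\ell_\xi^-(x_k)\Delta_k^-=2J_\xi(h_n\circ S^{-1})\,.
\]
The two sums are the left-point Riemann sums of the integrals in \eqref{twosided}. Since $\ell_\xi$ has compact support, they converge to these integrals in probability by (b), or pathwise if $h$ has locally bounded variation. Also $h_n\to h$ locally uniformly, so the right side converges to $2J_\xi(h\circ S^{-1})$ by \eqref{Jcont}. This limit is continuous in $\xi$.
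\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.weak}]
Take $h=e^{-W}$ in Lemma \ref{lem.tanaka}. Then $h\circ S^{-1}=1/\sigma=(S^{-1})'$, and \eqref{key} reads
\[
S^{-1}(B(\xi))=N(\xi)+\frac12\int_\RR\ell_\xi\,d(e^{-W})\,,\qquad\xi\ge0\,.
\]
In view of \eqref{drift}, setting $\xi=T^{-1}(t)$ gives the first identity in \eqref{weak}.

The process $N$ is an $\cF^{B,W}$-local martingale with bracket $T$, and $B=\int_0^\cdot\sigma(B)dN$. By (c), $\beta$ is a $\cG$-Brownian motion and the second identity holds. Finally, $\beta$ is independent of $\cG_0$, and $W$ is $\cG_0$-measurable.
\end{proof}

\section{It\^o formula - Proof of Theorem \ref{thm.ito}}\label{sec.ito}

Let $h(x)=e^{-W(x)}f(x,W(x))$ and $g=e^{-u}(\partial_uf-f)$. It\^o's formula on each half-line gives
\[
h(x)=h(0)+\int_0^xe^{-W(y)}\partial_xf(y,W(y))\,dy+I_g(x)\,,\qquad x\in\RR\,.
\]
Thus $h$ is an integrator. Put $Y=S^{-1}\circ B$. Since $h\circ S^{-1}=(F\circ S^{-1})'$, Lemma \ref{lem.tanaka} yields
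\begin{multline*}
F(Y(\xi))=\int_0^\xi f(Y(s),W(Y(s)))\,dN(s)\\
+\frac12\int_\RR\partial_xf(x,W(x))e^{-W(x)}\ell_\xi(x)\,dx+\frac12\int_\RR\ell_\xi\,dI_g\,.
\end{multline*}
Set $\xi=T^{-1}(t)$. The three terms on the right become those of the theorem by (c), \eqref{occ} and Definition \ref{def.drift}, respectively.\qed

\section{Strong solution - Proof of Theorem \ref{thm.main}}\label{sec.strong}

For a continuous path $b$, define the Euler scheme $M_n^b$ by $M_n^b(0)=0$ and
\[
M_n^b(t)=M_n^b(\tfrac kn)+\sigma\big(M_n^b(\tfrac kn)\big)\big(b(t)-b(\tfrac kn)\big)\,,\qquad \tfrac kn\le t\le\tfrac{k+1}n\,.
\]
Note that $M_n^b(t)$ is a Borel function of $W$ and $(b(s),s\le t)$. Both parts of the theorem come from the following lemma.

\begin{lemma}\label{lem.euler}
In the setting of Proposition \ref{prop.weak}, $M_n^\beta\to M$ ucp.
\end{lemma}

\begin{proof}
The function $\rho$ in (d) is continuous and increasing, and
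\[
\rho(cr)\le c\rho(r)\ \text{ for }c\ge1\,,\qquad\rho(r)\le r+\sqrt r\,,\qquad\int_{0+}\frac{dr}{\rho(r)}=\infty\,.
\]
Fix $t,R,C>0$ and $\delta\in(0,1)$. Let $A\in\cG_0$ be the event that
\begin{equation}\label{modulus}
\sigma(y)\le C\quad\text{and}\quad|\sigma(y)-\sigma(z)|^2\le C\rho(|y-z|)\qquad\text{for all }|y|,|z|\le R+1\,.
\end{equation}
Since $\exp$ and $S^{-1}$ are locally Lipschitz, (d) shows that $P(A)\to1$ as $C\to\infty$, for each $R$.

Write $M_n=M_n^\beta$, $s_n=\lfloor ns\rfloor/n$ and $Z=M-M_n$. By \eqref{weak},
\[
dZ(s)=\big[\sigma(M(s))-\sigma(M_n(s_n))\big]\,d\beta(s)\,.
\]
Define a $\cG$-stopping time by
\[
\tau=t\wedge\inf\{s:|M(s)|\ge R\text{ or }|Z(s)|\ge\delta\}\ \text{ on }A\,,\qquad\tau=0\ \text{ on }A^c\,.
\]
Before $\tau$, both $M$ and $M_n$ stay in $[-R-1,R+1]$. Adding and subtracting $\sigma(M_n(s))$ and using \eqref{modulus}, we obtain for $s<\tau$
\begin{equation}\label{bracket}
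\tfrac12\big[\sigma(M(s))-\sigma(M_n(s_n))\big]^2\le C\rho(|Z(s)|)+C\rho\big(C|\beta(s)-\beta(s_n)|\big)\,.
\end{equation}

For $\eps>0$ consider the nonnegative $C^2$ function
\[
\phi_\eps(z)=\int_0^{|z|}\frac{|z|-r}{\rho(r)+\eps}\,dr\,,\qquad\phi_\eps''(z)=\frac1{\rho(|z|)+\eps}\,.
\]
By monotone convergence, $\phi_\eps(\delta)\to\infty$ as $\eps\to0$. Apply It\^o's formula to $\phi_\eps(Z)$ up to time $\tau$. The martingale term has a bounded integrand, so \eqref{bracket} gives
\[
\phi_\eps(\delta)\,P(|Z(\tau)|=\delta)\le\EE\phi_\eps(Z(\tau))\le Ct+\frac C\eps\int_0^t\EE\rho\big(C|\beta(s)-\beta(s_n)|\big)\,ds\,.
\]
The last integral tends to $0$ as $n\to\infty$, because $\rho(r)\le r+\sqrt r$. Therefore
\[
\limsup_{n\to\infty}P\Big(\sup_{s\le t}|Z(s)|\ge\delta\Big)\le\frac{Ct}{\phi_\eps(\delta)}+P(A^c)+P\Big(\sup_{s\le t}|M(s)|\ge R\Big)\,.
\]
Let $\eps\to0$, then $C\to\infty$, and then $R\to\infty$.
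\end{proof}

\subsection{Existence part of Theorem \ref{thm.main}}

We first check that, given $W$, each of the Brownian motions $B$ and $\beta$ in Proposition \ref{prop.weak} determines the other. More precisely, there are Borel maps $\Gamma,\Psi:C(\RR)\times C(\RR_+)\to C(\RR_+)$ such that
\begin{equation}\label{maps}
\beta=\Gamma(W,B)\quad\text{and}\quad B=\Psi(W,\beta)\qquad\text{almost surely}\,,
\end{equation}
on every probability space carrying the independent pair $(W,B)$.

The map $\Gamma$ comes from \eqref{beta}, since $N(\xi)$ is a limit in probability of Riemann sums that are fixed Borel functions of $(W,B)$. In particular, the law of $(W,B,\beta)$ does not depend on the space. By Lemma \ref{lem.euler}, $M$ is almost surely a Borel function of $(W,\beta)$. Differentiating $T^{-1}$ gives
\[
T^{-1}(t)=\int_0^t\sigma(M(s))^2ds\,,
\]
so the same is true of $T$ and of $B=M\circ T$. This gives $\Psi$.

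Now let $W$ and $\cB$ be as in the theorem, and define $B=\Psi(W,\cB)$. Let $(W',B',\beta')$ be any triple as in Proposition \ref{prop.weak}. The pairs $(W,\cB)$ and $(W',\beta')$ have the same law, and $B'=\Psi(W',\beta')$. Hence
\[
(W,B,\cB)\ \text{ has the same law as }\ (W',B',\beta')\,.
\]
It follows that $B$ is a Brownian motion independent of $W$ and that $\cB=\Gamma(W,B)$ almost surely. Thus the process $\beta$ built from this $B$ is $\cB$. By Proposition \ref{prop.weak}, the process $X=S^{-1}\circ M$ built from $B$ solves \eqref{equation}. By Lemma \ref{lem.euler}, $M(t)$ is the limit in probability of the $\cF^{\cB,W}_t$-measurable variables $M_n^\cB(t)$. So $X$ is a strong solution.

\subsection{Uniqueness part of Theorem \ref{thm.main}}

Let $X$ be any solution, let $B$ be a Brownian motion that represents it, and define $\beta$ by \eqref{beta}. Subtracting the first identity in \eqref{weak} from \eqref{equation} gives $\beta=\cB$ almost surely. Lemma \ref{lem.euler} then yields
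\[
S\circ X=\lim_{n\to\infty}M_n^\cB\qquad\text{ucp}\,.
\]
Both $S$ and the right side depend only on $W$ and $\cB$, so any two solutions are indistinguishable.\qed

\section{Proof of Proposition \ref{prop.strat}}\label{sec.strat}

The second limit follows from the first by \eqref{occ}. The first says that $\int\ell_\xi\,dh_\pi\to\int\ell_\xi\,dh$ ucp, for the integrators
\[
h_\pi(x)=\int_0^xe^{-W(y)}\dot W_\pi(y)\,dy\,,\qquad h=1-e^{-W}\,.
\]
By Lemma \ref{lem.tanaka}, \eqref{Jcont} and the change of variables $y=S(x)$, it suffices to show that $h_\pi\to h$ in $L^2([-K,K])$ in probability, for every $K$. Write
\[
h_\pi(x)=1-e^{-W_\pi(x)}+\int_0^xU(y)V(y)\,dy\,,\qquad U=e^{-W_\pi}\dot W_\pi\,,\quad V=e^{W_\pi-W}-1\,.
\]
Since $W_\pi\to W$ locally uniformly, only the integral has to be estimated.

Assume $|\pi|\le1$, and let $d(y)$ be the length of the cell of $\pi$ containing $y$. Below, $C$ denotes constants depending only on $K$. The restrictions of $W-W_\pi$ to the cells are Brownian bridges, independent of each other and of $W_\pi$. In particular $U$ and $V$ are independent, and $W(y)-W_\pi(y)$ is centered Gaussian with variance at most $d(y)$. For $|y|\le K$ we thus have
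\[
|\EE V(y)|\le Cd(y)\,,\qquad\EE V(y)^2\le Cd(y)\,,\qquad\EE U(y)^2\le C/d(y)\,,
\]
the last bound by the Cauchy-Schwarz inequality. Consequently
\[
\big|\EE[U(y)U(z)]\,\EE[V(y)V(z)]\big|\le
\begin{cases}
C&\text{if $y$ and $z$ lie in the same cell,}\\
C\sqrt{d(y)d(z)}\le C|\pi|&\text{otherwise.}
\end{cases}
\]
The pairs of the first kind have area at most $2K|\pi|$ in $[-K,K]^2$. Integrating in $y$ and $z$, we obtain
\[
\sup_{|x|\le K}\EE\Big(\int_0^xU(y)V(y)\,dy\Big)^2\le C|\pi|\,,
\]
which gives the required convergence.\qed

\end{document}
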